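\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\rend}{\hfill$\lozenge$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Existence of Stationary Black Holes in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Eskin and Hall: if a stationary Lorentzian metric in two space dimensions has a singularity of acoustic type inside a smooth ergosphere, then it has a black or white hole whose event horizon is $C^1$ away from corners. We take the black hole to be the set of points from which no signal leaves the closed ergoregion, and determine its boundary by two local arguments. These also show that there are only finitely many corners. We finish with an elementary verification that corners do occur.
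\end{abstract}

\section{Introduction}

Let $g=[g_{jk}(x)]_{j,k=0}^2$ be a Lorentzian metric of signature $(+1,-1,-1)$ whose coefficients do not depend on the time $x_0$ and are smooth in $x=(x_1,x_2)$ away from the origin $O$. Its wave equation is
\begin{equation}\label{wave}
\sum_{j,k=0}^2\frac{1}{\sqrt{\det g}}\,\frac{\partial}{\partial x_j}
\Big(\sqrt{\det g}\;g^{jk}(x)\frac{\partial u}{\partial x_k}\Big)=0,
\end{equation}
where $[g^{jk}]=g^{-1}$. The Einstein equations are not imposed. Equations of this kind govern light and sound in moving media \cite{Gor23,Unr81,Vis98}, and their black holes are known as \emph{analogue} black holes; see the survey \cite{BLV05}.

Write $G(\xi,\eta)=\sum_{j,k=1}^2g^{jk}\xi_j\eta_k$ for the spatial part of $g^{-1}$. A plane curve $S$ is \emph{characteristic} if its normal $\xi$ satisfies $G(\xi,\xi)=0$, i.e.\ if $\R\times S$ is characteristic for (\ref{wave}). Following \cite{EH16}, let $S$ be a piecewise characteristic Jordan curve. The region inside $\R\times S$ is a \emph{black hole} if no forward null geodesic goes from the inside to the outside, and a \emph{white hole} if none goes from the outside to the inside. In either case $S$ is its \emph{event horizon}.

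The singularity at $O$ is of the type considered in \cite{Esk14,EH16}. In polar coordinates $(r,\theta)$, with unit vectors $\hat r,\hat\theta$, we require for small $r$ and $j,k=1,2$ that
\begin{gather}
g^{00}=g_2^{00},\qquad g^{0j}=v^j+g_2^{0j},\qquad g^{jk}=v^jv^k+g_2^{jk},\label{sing1}\\
v=\frac{b_1(\theta)}{r}\,\hat r+\frac{b_2(\theta)}{r}\,\hat\theta .\label{sing2}
\end{gather}
Here $b_1,b_2$ are smooth and $b_1$ has no zeros. The entries of $g_2$ are smooth in $(r,\theta)$ up to $r=0$, with $g_2^{00}\ge c_0>0$, $g_2^{0j}=\mathcal O(r)$, and $[g_2^{jk}]_{j,k=1}^2$ uniformly negative definite.

Put $\Delta=g^{11}g^{22}-(g^{12})^2$. The \emph{ergosphere} is the set $\{\Delta=0\}$, and the \emph{ergoregion} $\Omega$ is the set $\{\Delta<0\}$, to which we add the point $O$. A curve is called \emph{causal} if its velocity is everywhere nonzero and timelike or null.

Eskin \cite{Esk10} found black and white holes when the ergosphere is characteristic everywhere, or is characteristic nowhere and encloses a trapped region. Eskin and Hall \cite[Theorem 1.1]{EH16} removed the restriction on the characteristic points. Their theorem is the first paragraph of the following statement. The second paragraph lists further properties that our proof gives.

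\begin{theorem}\label{main}
Suppose that the ergosphere is a Jordan curve around $O$ on which $\nabla\Delta\neq0$, and that (\ref{sing1}), (\ref{sing2}) hold near $O$. Then $\R\times\overline\Omega$ contains a black hole if $b_1<0$, and a white hole if $b_1>0$. Its event horizon $S$ is continuously differentiable except possibly at corner points.

The corners are finite in number, lie in $\Omega$, and have interior angles less than $\pi$. At all other points $S$ is characteristic. If $b_1<0$, a point $x$ lies outside $S$ if and only if a forward causal curve leads from $\R\times\{x\}$ to the complement of $\R\times\overline\Omega$.
\end{theorem}

The proof in \cite{EH16} follows the two families of zero-energy null geodesics through $\Omega$. It studies their degeneration at the ergosphere, constructs special solutions there by a contraction argument, applies the Poincar\'e--Bendixson theorem, and cuts away parts of $\Omega$, in general countably many, for each family in turn. The later papers \cite{EH18,Esk20} use the same two families and refer to \cite{EH16} for partly characteristic ergospheres. We know of no other proof.

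In the present proof no null geodesic has to be followed. We define a set $B$ from which, by construction, nothing escapes. Inside $\Omega$, this set meets each small characteristic square in a rectangle. Near the ergosphere its boundary is a graph, and comparison with a parabola shows that the graph has no corners. Besides calculus and the local theory of vector fields we use only three classical facts of topology, stated in Section \ref{jordan}.

Several of the ideas are borrowed. Defining a black hole by the impossibility of escape, and showing that its boundary is a Lipschitz graph, are standard in general relativity \cite[\S\S6.3, 9.2]{HE73}; for acoustic metrics see \cite{Vis98}. The general theory does not give Theorem \ref{main}, since horizons can fail to be differentiable on a dense set \cite{CG98}, and smoothness theorems for stationary horizons such as \cite{HM24} assume an energy condition. Projected light cones appear in \cite{Esk10,EH18} and are studied systematically in \cite{CJS14}. In control theory the complement of $B$ is an attainable set of the time-reversed system, and Davydov \cite{Dav94} describes the boundaries of such sets for generic systems on surfaces. No genericity is assumed here.

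Section \ref{cones} computes the projections of the forward light cones. Section \ref{existence} proves Theorem \ref{main}. Section \ref{example}, which is not needed for the proof, exhibits a horizon with a corner.

\section{Forward light cones}\label{cones}

The change $x_0\mapsto-x_0$ replaces $v$ by $-v$, preserves $\Delta$, and exchanges black and white holes. We therefore assume from now on that $b_1<0$.

\subsection{The cones near the singularity}

Near $O$ we have $g^{00}>0$, and a causal vector is \emph{forward} if $\dot x_0>0$. Since $\R^2\setminus O$ deformation retracts onto a small circle around $O$, this choice of half-cone extends continuously and uniquely to $\R^2\setminus O$. Using a partition of unity, fix a smooth forward timelike vector field $T=T(x)$. (If $g^{00}>0$ everywhere, as is usually assumed, then forward means $\dot x_0>0$ everywhere, and one can take $T^j=g^{0j}$.)

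By (\ref{sing1}) and (\ref{sing2}) there is $\epsilon>0$ such that for $0<r<\epsilon$
\[
g^{-1}(dr,dr)=\frac{b_1^2}{r^2}+\mathcal O(1)>0,\qquad
g^{-1}(dx_0,dr)=\frac{b_1}{r}+\mathcal O(r)<0 .
\]
Thus $-dr$ is timelike and lies in the same half-cone as $dx_0$, so that
\begin{equation}\label{trap}
\dot r<0\quad\text{for every forward causal vector over }\{0<r<\epsilon\}.
\end{equation}

Every plane of covectors contains a spacelike covector, so $G$ takes negative values at every point. For $0<r<\epsilon$ it also takes positive values, and hence $\Delta<0$ there. As $\Delta$ vanishes only on the ergosphere and changes sign across it, $\Omega$ is the interior of this Jordan curve.

\subsection{Coordinates adapted to the cones}

Let $C(x)\subseteq\R^2$ be the image of the open cone of forward timelike vectors at $x$ under the projection $(\dot x_0,\dot x_1,\dot x_2)\mapsto(\dot x_1,\dot x_2)$. To compute it we remove the mixed term of $G$, as in the classical reduction of equations of mixed type.

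\begin{lemma}\label{normal}
Every $p\in\overline\Omega\setminus O$ is the origin of smooth local coordinates $(s,y)$ in which
\begin{equation}\label{form}
G(\xi,\xi)=\lambda\,(F\xi_y^2-\xi_s^2),
\end{equation}
where $\lambda>0$ and $F$ is a smooth positive multiple of $-\Delta$, and in which
\begin{equation}\label{cone}
C=\{\dot y>\sqrt F\,|\dot s|\}\ \text{ where }F\ge0,\qquad
C=\R^2\ \text{ where }F<0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $s$ with $s(p)=0$ and $\lambda=-G(ds,ds)>0$ near $p$. The vector field $G(ds,\cdot)$ is transverse to the level curves of $s$. Let $y$ be a first integral of this field with $y(p)=0$ and $dy\ne0$. Then $(s,y)$ are coordinates and $G(ds,dy)=0$. This gives (\ref{form}), and taking determinants shows that $F$ is a positive multiple of $-\Delta$.

Let $N$ and $Y$ be the vectors in $\R^{1+2}$ that are $g$-dual to $-ds/\lambda$ and $dy$. Then
\[
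ds(N)=1,\qquad g(N,N)=-1/\lambda,\qquad g(N,Y)=0,\qquad g(Y,Y)=\lambda F .
\]
Since $Y$ is causal at $p$, we can choose the sign of $y$ so that $g(Y,T)>0$ near $p$. Then $Y$ is forward wherever $F\ge0$.

Write a vector in $\R^{1+2}$ as $\dot sN+Z$, with $Z$ in the Lorentzian plane $N^\perp$. Its $y$-component is $\dot y=g(Y,Z)$. It is forward timelike exactly when, in an orthonormal basis of $N^\perp$ whose first vector is forward,
\[
Z=\rho\,(\cosh t,\sinh t),\qquad \rho>|\dot s|/\sqrt\lambda,\quad t\in\R .
\]
According as $F>0$, $F=0$ or $F<0$, choose the basis so that $Y$ is $(\sqrt{\lambda F},0)$, a positive multiple of $(1,1)$, or a multiple of $(0,1)$. For fixed $\dot s$, the values of $g(Y,Z)$ then fill $(\sqrt F|\dot s|,\infty)$, $(0,\infty)$ or $\R$, respectively.
\end{proof}

By (\ref{form}), a graph $y=h(s)$ is characteristic if and only if $(h')^2=F(s,h)$. In $\Omega\setminus O$ the characteristic directions are therefore the edges $X_\pm=\pm\partial_s+\sqrt F\,\partial_y$ of the sector $C$.

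\subsection{Admissible paths}

Call a piecewise $C^1$ path in $\R^2\setminus O$, defined on a compact interval, \emph{admissible} if $\dot x\in C(x)$ on each of its closed $C^1$ pieces. Admissible paths are exactly the projections of piecewise $C^1$ forward timelike curves. Indeed, a value of $\dot x_0$ that makes $(\dot x_0,\dot x(t))$ forward timelike also does so for nearby $t$, so by compactness there is a lift with $\dot x_0$ piecewise constant. Since $\{(x,w):w\in C(x)\}$ is open, every sufficiently small translate of an admissible path is admissible.

To include null geodesics we use a standard deformation (cf.\ \cite[Chapter 10]{ONe83}).

\begin{lemma}\label{approx}
Every forward causal $C^1$ curve $\gamma:[0,1]\to\R\times(\R^2\setminus O)$ is a uniform limit of forward timelike curves starting at $\gamma(0)$.
\end{lemma}

\begin{proof}
Put $\gamma_\eta(t)=\gamma(t)+\eta\,(e^{Mt}-1)\,T(\gamma(t))$. Then
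\[
\frac{\partial}{\partial\eta}\Big|_{\eta=0}g_{\gamma_\eta}(\dot\gamma_\eta,\dot\gamma_\eta)
=2Me^{Mt}g(T,\dot\gamma)+(e^{Mt}-1)\,m(t),
\]
where $m$ is continuous and does not depend on $M$. Since $g(T,\dot\gamma)>0$, the right side is positive on $[0,1]$ for large $M$. For such an $M$ and all small $\eta>0$, the curve $\gamma_\eta$ is forward timelike.
\end{proof}

\section{Existence and regularity of the black hole}\label{existence}

\subsection{The set of no escape}

Let $E$ consist of $\R^2\setminus\overline\Omega$ and of all points from which an admissible path leads to $\R^2\setminus\overline\Omega$. Define
\[
B=\R^2\setminus E,\qquad S=\partial B .
\]
Translating paths shows that $E$ is open. It is connected and unbounded, because $\R^2\setminus\overline\Omega$ is, and each point of $E$ is joined to that set by a path in $E$. Thus $B$ is compact, and by (\ref{trap})
\[
\{r<\epsilon\}\subseteq B\subseteq\overline\Omega .
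\]
In particular $S$ is nonempty and $O\notin S$. An admissible path that reaches $E$ can be continued to $\R^2\setminus\overline\Omega$. Hence
\begin{equation}\label{inv}
\text{an admissible path that starts in $B$ stays in $B$.}
\end{equation}
It remains to find the shape of $S$.

\subsection{The horizon inside the ergoregion}

\begin{lemma}\label{inside}
Near a point $p\in S\cap\Omega$, the set $B$ is either one side of a smooth characteristic arc, or a curvilinear sector of angle less than $\pi$, bounded by two smooth characteristic arcs that leave $p$ along the two edges of $C(p)$.
\end{lemma}

In the second case we call $p$ a \emph{corner}.

\begin{proof}
The fields $X_\pm$ are smooth and independent near $p$. Choose functions $\sigma,\tau$ vanishing at $p$ with $X_-\sigma=X_+\tau=0$, $X_+\sigma>0$ and $X_-\tau>0$. They are coordinates near a small square $Q=[-\delta,\delta]^2$ contained in $\Omega\setminus O$, and $C=\{\dot\sigma>0,\ \dot\tau>0\}$. By (\ref{inv}), and since $B$ is closed, a point of $B\cap Q$ remains in $B$ when either coordinate is increased within $Q$.

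Let $\sigma_0,\tau_0\le0$ be the minima of $\sigma,\tau$ on $B\cap Q$. Then the top and right sides of the rectangle $Q'=[\sigma_0,\delta]\times[\tau_0,\delta]$ lie in $B$. An admissible path can leave $Q'$ only through these sides, after which it stays in $B$. Therefore $Q'\subseteq B$, that is,
\[
B\cap Q=[\sigma_0,\delta]\times[\tau_0,\delta].
\]
Since $p\in\partial B$, at least one of $\sigma_0,\tau_0$ is zero. So near $p$ the set $B$ is $\{\sigma\ge0\}$, $\{\tau\ge0\}$ or $\{\sigma\ge0,\ \tau\ge0\}$.
\end{proof}

\subsection{The horizon at the ergosphere}

\begin{lemma}\label{boundary}
Near a point $p\in S\cap\partial\Omega$, in the coordinates of Lemma \ref{normal}, we have $B=\{y\ge h(s)\}$, where $h$ is $C^1$ and $(h')^2=F(s,h)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $S$ is a graph.} Suppose that $F<L^2$ on a coordinate rectangle, where $L>0$. By (\ref{cone}) and (\ref{inv}), applied to straight segments, points of the rectangle satisfy
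\begin{equation}\label{lip}
(s,y)\in B,\quad y'-y>L|s'-s|\quad\Longrightarrow\quad (s',y')\in\operatorname{int}B .
\end{equation}
As $F(p)=0$, this holds with $L=1$ on a small rectangle $|s|<\delta$, $|y|<2\delta$. Since $p$ lies in $B$ but not in its interior, the points with $y>|s|$ belong to $B$ and those with $y<-|s|$ do not. By (\ref{lip}), $B$ is given in this rectangle by $y\ge h(s)$, where $h$ is Lipschitz and $h(0)=0$.

Call $s$ a \emph{contact point} if $F(s,h(s))=0$. Near such a point of the graph, (\ref{lip}) holds with $L$ as small as we please. Hence $h$ is differentiable at every contact point, with $h'=0$. Off the closed set of contact points Lemma \ref{inside} applies: $h$ is smooth with $h'=\pm\sqrt F\neq0$, except at isolated corners, where $h'$ jumps from $-\sqrt F$ to $+\sqrt F$. So $h'$ cannot pass from positive to negative values there. It follows that
\begin{equation}\label{right}
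h'=+\sqrt F\quad\text{to the right of a corner, up to the next contact point.}
\end{equation}
In particular there is a contact point between any two corners.

\emph{Step 2: the ergosphere is a graph.} We have $F\ge0$ on $B$. Thus $F(s,h(s))$ has a minimum at $s=0$, which gives $F_s(p)=0$, and $F(0,y)\ge0$ for $y\ge0$, which gives $F_y(p)\ge0$. Since $\nabla\Delta(p)\ne0$, we conclude that $F_y(p)>0$. Hence there are a smooth function $f$ and a constant $\kappa>0$ such that, near $p$,
\[
\overline\Omega=\{y\ge f(s)\},\qquad F\ge16\kappa\,(y-f(s))\ \text{ on }\overline\Omega .
\]
The function $z=h-f\ge0$ vanishes exactly at the contact points. These are minima of $z$, so $f'=h'=0$ at each of them.

\emph{Step 3: there are no corners near $p$.} Suppose that corners accumulate at $s=0$. Then so do contact points, and therefore $f''(0)=0$. We can thus find contact points $\alpha<\beta$ near $0$, with a corner $c$ between them, such that $|f''|\le\kappa$ on $[\alpha,\beta]$. Replacing $s$ by $-s$ if necessary, assume that $f'(c)\le0$. We may take $\beta$ to be the first contact point after $c$. By (\ref{right}),
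\[
z'=\sqrt F-f'\ \ge\ 4\sqrt{\kappa z}-\kappa(s-c),\qquad c<s<\beta .
\]
The function $z-\kappa(s-c)^2$ is positive at $c$ and negative at $\beta$. At its first zero its derivative must be $\le0$, whereas the inequality shows that it is at least $(4-1-2)\kappa(s-c)>0$. This is a contradiction.

So near $0$ the function $h$ is differentiable everywhere, with $|h'|=\sqrt{F(s,h)}$. This identity shows that $h'$ is continuous at the contact points, and at the other points $h$ is smooth.
\end{proof}

\subsection{The horizon is a Jordan curve}\label{jordan}

We use three classical facts. A compact one-dimensional manifold without boundary is a finite disjoint union of circles. A Jordan curve in the plane is the boundary of each of its two complementary components, and the closure of the bounded one is homeomorphic to a closed disk (Jordan--Schoenflies). A continuous map of a closed disk into itself has a fixed point (Brouwer).

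\begin{lemma}\label{curve}
$S$ is a Jordan curve, and $B$ is the closed region that it bounds.
\end{lemma}

\begin{proof}
By Lemmas \ref{inside} and \ref{boundary}, $S$ is a compact one-dimensional manifold which locally has $B$ on one side and $E$ on the other. Let $\Gamma$ be a component of $S$ and $D$ the closed region bounded by $\Gamma$. Since $E$ is connected, unbounded and disjoint from $\Gamma$, we have $D\subseteq B$. Thus $E$ lies on the outer side of $\Gamma$, and $B$ coincides with $D$ near $\Gamma$. So $D$ is a connected component of $B$.

Suppose that $O\notin D$. Let $V(x)\in C(x)$ be the projection of $T(x)$. By (\ref{inv}), the flow $\phi_t$ of $V$ maps $D$ into itself for $t\ge0$. Hence $\phi_{1/n}$ has a fixed point $p_n\in D$, and
\[
n\int_0^{1/n}V(\phi_t(p_n))\,dt=0 .
\]
It follows that $V$ vanishes at any limit point of the sequence $p_n$. This is impossible, because $0\notin C(x)$ for $x\in\overline\Omega\setminus O$ by (\ref{cone}).

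Therefore $D$ is the component of $B$ that contains $O$. So $\Gamma=\partial D$ is the only component of $S$. The exterior of $\Gamma$ is connected, meets $E$ and misses $\partial E=S$. Hence it lies in $E$, and $B=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{curve}, $S$ is a Jordan curve bounding $B\subseteq\overline\Omega$. By Lemmas \ref{inside} and \ref{boundary}, it is $C^1$ and characteristic except at corners, which lie in $\Omega$ and have angles less than $\pi$. Each point of the compact set $S$ has a neighborhood with at most one corner, so there are finitely many.

Since $B$ is closed, (\ref{inv}) and Lemma \ref{approx} show that no forward causal curve leaves $\R\times B$. In particular no forward null geodesic does, and $S$ is the event horizon of a black hole. Finally, the points outside $S$ are those of $E$, and from each of them a forward timelike curve reaches the complement of $\R\times\overline\Omega$.
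\end{proof}

\begin{remark}
Conditions (\ref{sing1}), (\ref{sing2}) were used only to know that $dr$ is timelike near $O$ and that (\ref{trap}) holds. The theorem is therefore true for every singularity with this property. \rend
\end{remark}

\section{An acoustic black hole with a corner}\label{example}

For the acoustic metric $dx_0^2-|dx-v\,dx_0|^2$ of a flow $v(x)$ we have $G(\xi,\xi)=(v\cdot\xi)^2-|\xi|^2$ and $\Delta=1-|v|^2$. Take a sink in a uniform stream,
\[
v=-\frac{a\,x}{r^2}+(0,k),\qquad a>0,\quad \tfrac12<k<1 .
\]
This example is due to Eskin and Hall \cite[Section 4]{EH16}, who find a corner for a larger range of $k$ by studying the phase portrait. In our range one straight path is enough. To satisfy (\ref{sing1}), (\ref{sing2}) literally, multiply $k$ by a smooth radial cutoff with values in $[0,1]$, equal to $0$ near $O$ and to $1$ for $r\ge a/2$. With or without the cutoff, $|v|>1$ for $r\le a/2$. For $r\ge a/2$,
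\[
r^2\Delta=(1-k^2)r^2+2akx_2-a^2 .
\]
So $\Omega$ is a disk and Theorem \ref{main} applies. The ergosphere meets the negative $x_2$-axis at $P=(0,-R)$, where $R=a/(1-k)$, and $v(P)=(0,1)$.

We claim that $P\in E$. Choose $\omega\in(0,\pi/2)$ with $\sin\omega>(1-k)/k$, and put $w=(\sin\omega,\cos\omega)$, $\nu=(\cos\omega,-\sin\omega)$. On the ray $P+tw$, $t\ge0$, we have $r\ge x\cdot\nu=R\sin\omega>a$, and hence
\[
|v\cdot\nu|=\frac{aR\sin\omega}{r^2}+k\sin\omega\le\frac{1-k}{\sin\omega}+k\sin\omega<1 .
\]
As $|v|\ge1$ in $\overline\Omega$, the product $v\cdot w$ cannot vanish on the chord that the ray cuts from $\overline\Omega$. It is positive at $P$, hence on the whole chord and slightly beyond. There the vector $(1,(v\cdot w)w)$ is forward timelike, since $|(v\cdot w)w-v|=|v\cdot\nu|<1$. So a segment of the ray is an admissible path from $P$ to $\R^2\setminus\overline\Omega$, which proves the claim.

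Consequently $S$ meets the negative $x_2$-axis at a point $q\in\Omega$, where $v$ is vertical and $|v|>1$. The reflection $x_1\mapsto-x_1$ preserves the metric, and therefore preserves $B$. If $S$ had a tangent line at $q$, its normal $\xi$ would be $(1,0)$ or $(0,1)$, up to sign. But then $G(\xi,\xi)$ equals $-1$ or $|v|^2-1>0$, so $S$ would not be characteristic at $q$. Thus $q$ is a corner.

\end{document}
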